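# Lie's third theorem for Lie algebroids from the finite-dimensional Frobenius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Zhu proved that every Weinstein groupoid has a Lie algebroid, and that every Lie algebroid $A$ is the Lie algebroid of two natural Weinstein groupoids $\mathcal G(A)$ and $\mathcal H(A)$. We give a short, self-contained proof. It uses no infinite-dimensional manifolds, no bibundles and no local integration theorem. The groupoid laws hold strictly in our model, and the smooth structure comes from solving one differential equation on an interval and on a square.

## 1. Introduction

Base manifolds and atlases are Hausdorff and second countable. As usual, neither condition is imposed on the arrow manifold of a groupoid presenting a stack.

A *Weinstein groupoid* over a manifold $M$ ([Z1, Chapter 1], [TZ, Definition 1.1]) is an étale differentiable stack $\mathcal W$ with the following structure:

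- surjective submersions $\mathsf s,\mathsf t:\mathcal W\to M$;
- a multiplication $m:\mathcal W\times_{\mathsf s,\mathsf t}\mathcal W\to\mathcal W$ with $\mathsf tm=\mathsf t\,\mathrm{pr}_1$ and $\mathsf sm=\mathsf s\,\mathrm{pr}_2$;
- an injective immersion $e:M\to\mathcal W$ with $\mathsf se=\mathsf te=\mathrm{id}$;
- an isomorphism $i:\mathcal W\to\mathcal W$.

The associativity, unit and inverse laws hold up to 2-isomorphisms. These are *normalised*: along the units, where $m(e,e)$ and $ie$ are identified with $e$, they are identities.

The definition also calls the associator unique, and we prove that ours is the only normalised one. Injectivity of $e$ is obtained, as in [Z1], from $\mathsf se=\mathrm{id}$. It does not forbid isotropy at the units, which occurs in the examples of [Z1].

**Theorem** ([Z1, Chapter 1], [TZ, Theorem 1.2]). *Every Weinstein groupoid has a canonically associated Lie algebroid. For every Lie algebroid $A$ there are two natural Weinstein groupoids $\mathcal G(A)$ and $\mathcal H(A)$ whose Lie algebroid is $A$.*

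### Previous work

The proof in [Z1, TZ] starts from results of Crainic and Fernandes [CF, §§4–5]. The $A$-paths form a Banach manifold, $A$-homotopy defines a foliation of finite codimension on it, and suitable transversals give a local Lie groupoid integrating $A$. The proof then forms the Banach monodromy and holonomy groupoids and transfers concatenation to transversals by a bibundle. It builds the 2-isomorphisms from reparametrisations, and identifies the Lie algebroid by comparison with the local groupoid of [CF].

The later 2-groupoid and diffeological versions [Z2, V] rest on the same foliation. Cabrera, Mărcuț and Salazar [CMS] found a finite-dimensional proof of *local* integrability. I know of no earlier proof of the Theorem that avoids infinite-dimensional manifolds.

The algebra in §2 is known, and we reprove what we need. The product of time-dependent sections is that of Duistermaat and Kolk [DK]. Joshi and Villatoro [JV] used it for Lie algebroids; the groupoid $X$ below and the product rule in Lemma 1(b) are in their paper. The form $\theta$ is the variation formula of [CF, Proposition 1.3]. Organising an integration around its Maurer–Cartan form follows [CMS].

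### What is new

The new step is the continuation lemma of §3. It is proved by linear interpolation and a finite-dimensional correction, and it gives étale charts directly.

| In [Z1, TZ] | Here |
|---|---|
| Banach manifold, foliation, transversals, Banach monodromy and holonomy groupoids | Lemmas 2 and 3 |
| Bibundle for the product, reparametrisation 2-morphisms, their coherence | Not needed, since the laws are equalities |
| Gluing a local Lie groupoid | Germs at a point |
| Local integration theorem of [CF] | The Maurer–Cartan equation |

The proof also shows that $\mathcal G(A)$ and $\mathcal H(A)$ are stackifications of *strict* groupoids in prestacks. The appendix, which the proof does not use, checks that they are the stacks of [Z1, TZ].

We use the basic theorems on ordinary differential equations, the finite-dimensional Frobenius theorem, and stackification. The last of these says the following [St]. A prestack, meaning a presheaf of groupoids whose arrows glue, embeds fully faithfully in a stack whose objects locally come from the prestack. This construction is 2-functorial and preserves fibre products.

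## 2. A strict groupoid with a Maurer–Cartan form

Let $A\to M$ be a Lie algebroid with anchor $\rho$, and let $I=[0,1]$. Let $P$ be the vector space of compactly supported time-dependent sections $\alpha=(\alpha_t)_{t\in I}$ of $A$. To match [TZ], we take them to be $C^1$ in $t$, with $\alpha_t=\partial_t\alpha_t=0$ at $t=0,1$.

Precisely, a family $\alpha(u,t,x)$ with a finite-dimensional parameter $u$ is *smooth* if all its derivatives in $(u,x)$ exist and are $C^1$, and if locally in $u$ its supports lie in one compact set. Elements of $P$ are such families with no parameter. We put no topology on $P$.

### The product

For $\alpha\in P$, the operator $D_\alpha=\partial_t+[\alpha,\cdot\,]$ acts on time-dependent sections. Let $\phi^\alpha_t$ be the flow of $\rho(\alpha_t)$. By the Leibniz rule, $D_\alpha\xi=0$ is a linear ODE along the flow lines. Its solutions are therefore $\xi_t=\Phi^\alpha_t\xi_0$, where $\Phi^\alpha_t$ is a vector bundle automorphism over $\phi^\alpha_t$, acting on sections by push-forward.

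Thus $D_\alpha\Phi^\alpha=\Phi^\alpha\partial_t$. By the Jacobi identity $D_\alpha$ is a derivation of the bracket, so $\Phi^\alpha_t$ preserves brackets. Put
$$\alpha*\beta=\alpha+\Phi^\alpha\beta .$$
Then
$$D_{\alpha*\beta}\,\Phi^\alpha=\Phi^\alpha D_\beta,\qquad\text{and hence}\qquad \Phi^{\alpha*\beta}=\Phi^\alpha\Phi^\beta. \tag{1}$$
Both bracketings of $\alpha*\beta*\gamma$ equal $\alpha+\Phi^\alpha\beta+\Phi^\alpha\Phi^\beta\gamma$. So $P$ is a group, with unit $0$ and inverse $-(\Phi^\alpha)^{-1}\alpha$. It acts on $M$ through $\phi_1^\alpha$.

Let $X=P\times M$ be the action groupoid:
$$\mathsf s(\alpha,x)=x,\qquad \mathsf t(\alpha,x)=\phi_1^\alpha(x),\qquad (\alpha,\phi^\beta_1x)(\beta,x)=(\alpha*\beta,x),\qquad 1_x=(0,x).$$
All these operations preserve smooth families. We write $\lambda(\alpha,x)=(\lambda\alpha,x)$ for $\lambda\in\mathbb R$.

### The form

For $\alpha,\eta\in P$, the solution of $D_\alpha\omega=\eta$ that vanishes at $t=0$ is
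$$\omega_\alpha(\eta)_t=\Phi^\alpha_t\int_0^t(\Phi^\alpha_{t'})^{-1}\eta_{t'}\,dt' .$$
For $z=(\alpha,x)$, define a linear map
$$\theta_z:P\to A_{\mathsf tz},\qquad \theta_z(\eta)=\omega_\alpha(\eta)_1(\mathsf tz).$$
A smooth map $p=(\alpha,x):S\to X$ from a manifold then carries the 1-form $p^*\theta=\theta_p(d\alpha)$, with values in $(\mathsf tp)^*A$.

**Lemma 1.**

(a) *Let $\chi(t)=30t^2(1-t)^2$, and let $\xi$ be a compactly supported section. Then $\eta_t=\chi(t)\Phi^\alpha_t(\Phi^\alpha_1)^{-1}\xi$ satisfies $\theta_z(\eta)=\xi(\mathsf tz)$. In particular $\theta_z$ is onto.*

(b) *If $p_1=(\alpha,x)$ and $p_2$ are composable smooth maps, then*
$$(p_1p_2)^*\theta=p_1^*\theta+\Phi^\alpha_1\,p_2^*\theta .$$

(c) *Suppose $\mathsf sp$ is constant, and put $y=\mathsf tp$. Write $p^*\theta=\sum\theta^ke_k$ in a local frame with $[e_a,e_b]=\sum c^k_{ab}e_k$. Then*
$$dy=\rho(p^*\theta),\qquad d\theta^k+\tfrac12\sum_{a,b}c^k_{ab}(y)\,\theta^a\wedge\theta^b=0. \tag{2}$$

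*Proof.* Part (a) holds because $\int_0^1\chi=1$.

Choose coordinates on $S$. Put $\omega_i=\omega_\alpha(\partial_i\alpha)$ and $\nabla_i=\partial_i+[\omega_i,\cdot\,]$. The commutator of $D_\alpha$ and $\nabla_i$ is the bracket with $D_\alpha\omega_i-\partial_i\alpha=0$, so they commute. If $\xi$ does not depend on $t$, then $\nabla_i\Phi^\alpha\xi$ is killed by $D_\alpha$ and has initial value $\partial_i\xi$. Hence, at each time,
$$\nabla_i\Phi^\alpha=\Phi^\alpha\partial_i. \tag{3}$$

(b) Let $\beta$ be the $P$-component of $p_2$, and put $\omega_i'=\omega_\beta(\partial_i\beta)$. By (1) and (3),
$$D_{\alpha*\beta}(\omega_i+\Phi^\alpha\omega_i')=\partial_i\alpha+[\Phi^\alpha\beta,\omega_i]+\Phi^\alpha\partial_i\beta=\partial_i(\alpha*\beta).$$
So $\omega_i+\Phi^\alpha\omega'_i=\omega_{\alpha*\beta}(\partial_i(\alpha*\beta))$. Evaluate at time $1$ and at the point $\mathsf tp_1$.

(c) Apply (3) to a fixed section $\xi$ and to $f\xi$, where $f\in C^\infty(M)$. This gives $(\partial_i+\rho(\omega_i))(f\circ(\phi^\alpha)^{-1})=0$ for all $f$. Equivalently, $\partial_i\phi^\alpha=\rho(\omega_i)\circ\phi^\alpha$, which proves the first equation.

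Next let
$$F=\partial_i\omega_j-\partial_j\omega_i+[\omega_i,\omega_j]=\nabla_i\omega_j-\partial_j\omega_i .$$
It vanishes at $t=0$, and
$$D_\alpha F=\nabla_i\partial_j\alpha-\partial_j\partial_i\alpha+[\partial_j\alpha,\omega_i]=0.$$
So $F=0$. At time $1$ we have $\theta^k_j=\omega^k_j(y)$, and therefore $\partial_i\theta^k_j=(\partial_i\omega^k_j+\rho(\omega_i)\omega_j^k)(y)$. Expanding $[\omega_i,\omega_j]$ by the Leibniz rule gives
$$0=F^k(y)=\partial_i\theta^k_j-\partial_j\theta^k_i+\sum c^k_{ab}(y)\,\theta_i^a\theta_j^b .\qquad\square$$

## 3. The continuation lemma

Call a smooth map $p:I^n\to X$ *null* if $\mathsf sp$ is constant and $p^*\theta=0$. By (2), $\mathsf tp$ is then constant too.

Let $\Pi$ be the fundamental groupoid of null paths. Its objects are the points of $X$. Its *arrows* are null paths, modulo homotopies with fixed ends that are null as maps $I^2\to X$. To compose arrows, make the paths stationary near their ends and concatenate, as usual. A family of arrows parametrised by $S$ is *smooth* if it is locally represented by a smooth map $S\times I\to X$. Composites and inverses of smooth families are smooth.

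A *slice* is an open subset $U$ of a manifold $(\alpha+E)\times M\subset X$, where $E\subset P$ is a finite-dimensional subspace, such that $\theta_z|_E$ is an isomorphism for all $z\in U$. By Lemma 1(a), every point of $X$ lies in a slice. A null path inside a slice is constant.

**Lemma 2 (continuation).** *Let $p:S\to X$ be smooth, let $U$ be a slice, and let $\gamma:p(u_0)\to z\in U$ be an arrow of $\Pi$. Near $u_0$ there is a smooth family of arrows $\gamma_u:p(u)\to f(u)\in U$ with $\gamma_{u_0}=\gamma$. Any two such families agree near $u_0$.*

*Proof.* Write $p=(\alpha,x)$, $z=(\alpha_z,x(u_0))$ and $y=\mathsf tz$. Let $U$ be open in $(\alpha_z+E)\times M$. Everything below with parameter $u$ has source $x(u)$, so we write only $P$-components.

*Step 1: a correction procedure.* Let $Q$ be $I$ or $I^2$, with first coordinate $\tau$. Suppose $c:S\times Q\to X$ is smooth and satisfies:

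- $c(u_0,\cdot)$ is null, and equals $z$ on the face $\tau=1$;
- $c(u,q)\in\alpha_z+E$ on the face $\tau=1$, for all $u$.

We correct $c(u,\cdot)$ to a null map for $u$ near $u_0$.

Write $\theta_q=\theta_{c(u_0,q)}:P\to A_y$. Lemma 1(a) gives right inverses $\eta'_q:A_y\to P$, smooth in $q$. With $\iota=(\theta_z|_E)^{-1}$, put
$$\eta_q=\eta'_q+(1-\eta'_q\theta_q)\,\iota .$$
This is again a right inverse of $\theta_q$, and it equals $\iota$ on the face $\tau=1$. Consider
$$C_u:Q\times A_y\to X,\qquad C_u(q,v)=c(u,q)+\eta_qv .$$
For $(u,v)$ near $(u_0,0)$ and all $q$, the form $C_u^*\theta$ is invertible in the $v$-directions. So $C_u^*\theta=0$ is a system of the form
$$\partial v/\partial q_i=F_i(u,q,v)$$
for a function $v:Q\to A_y$. It satisfies the Frobenius condition by (2). For $u=u_0$ it has the solution $v=0$ on all of $Q$.

Since $Q$ is compact and convex, for $u$ near $u_0$ there is a unique solution $v(u,\cdot)$ on $Q$ with $v(u,0)=0$, and it is smooth in $(u,q)$. Put $\hat c(u,q)=C_u(q,v(u,q))$. Then:

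1. $\hat c(u,\cdot)$ is null.
2. $\hat c(u,\cdot)$ maps the face $\tau=1$ into $U$, for $u$ near $u_0$.
3. $\hat c(u,\cdot)=c(u,\cdot)$ along any polygonal path in $Q$ that starts at $0$ and on which $c(u,\cdot)$ is already null.

The last property is uniqueness for the ODE along that path.

*Step 2: existence.* Let the null path $\ell$ represent $\gamma$. Apply Step 1 to
$$c(u,\tau)=\ell(\tau)+(1-\tau)\big(\alpha(u)-\alpha(u_0)\big).$$
Then $\hat c(u,\cdot)$ is a null path from $p(u)$ to a point of $U$, and $\hat c(u_0,\cdot)=\ell$.

*Step 3: uniqueness.* Let $h_0(u,\tau)$ and $h_1(u,\tau)$ represent two families as in the statement. Let $\ell(\tau,\lambda)$ be a null homotopy from $h_0(u_0,\cdot)$ to $h_1(u_0,\cdot)$ with fixed ends. Put $h_\lambda=(1-\lambda)h_0+\lambda h_1$, and apply Step 1 to
$$c(u,\tau,\lambda)=\ell(\tau,\lambda)+h_\lambda(u,\tau)-h_\lambda(u_0,\tau).$$
On the three sides $\tau=0$, $\lambda=0$ and $\lambda=1$, this map equals $p(u)$, $h_0(u,\cdot)$ and $h_1(u,\cdot)$. These are null, so $\hat c=c$ there. On the fourth side $\hat c$ is a null path in $U$, so it is constant.

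Thus $h_0(u,\cdot)$ and $h_1(u,\cdot)$ have the same ends, and $\hat c(u,\cdot,\cdot)$ shows that they define the same arrow. $\square$

## 4. The two Weinstein groupoids

By Lemma 1(b), pointwise products and inverses of null maps are null. These operations commute with concatenation. So the structure maps of $X$ extend to functors that preserve smooth families, and **$\Pi$ satisfies the groupoid laws over $M$ as equalities.**

### Holonomy

Take an arrow $\gamma:z\to z'$ and slices $U\ni z$, $U'\ni z'$. Lemma 2, applied to the inclusion of $U$, gives a germ $f:(U,z)\to(U',z')$, the *holonomy* of $\gamma$. By uniqueness, holonomy respects composition and identities. So the loops with trivial holonomy form a normal subgroupoid $N\subset\Pi$, independent of the slices. Call a family of arrows of $\Pi/N$ smooth if it locally lifts to a smooth family in $\Pi$.

**Lemma 3.** *Lemma 2 holds for $\Pi/N$. The product and inverse over $M$ descend to $\Pi/N$.*

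*Proof.* Let $n\in N$ be a loop at $z\in U$. Its continuation along $U$ is a family of loops $n_w$, for $w$ near $z$. Each $n_w$ lies in $N$, since the same family is its continuation.

Existence in Lemma 2 passes to the quotient. For uniqueness, take families $\gamma_u:p(u)\to f(u)\in U$ and $\gamma'_u:p(u)\to f'(u)\in U$ in $\Pi$, with $\gamma'_{u_0}=n\circ\gamma_{u_0}$. Lemma 2 gives $\gamma'_u=n_{f(u)}\circ\gamma_u$ near $u_0$, as required.

Next, a loop $n$ at $z$ lies in $N$ if and only if it extends locally to a smooth family of loops along every smooth $p$ with $p(u_0)=z$. For "if", take $p$ to be a slice. For "only if", continue the identity arrow of $z$ to $\gamma_u:p(u)\to f(u)\in U$, and take $\gamma_u^{-1}\circ n_{f(u)}\circ\gamma_u$.

This criterion is preserved by the inversion of $X$. It is also preserved by products. Indeed, let $z_2=(\beta,x)$. Any $p$ through $z_1z_2$ factors as $p_1p_2$, where $p_2=(\beta,\mathsf sp)$ passes through $z_2$ and $p_1=p\,p_2^{-1}$ passes through $z_1$. Extend the two loops along $p_1$ and $p_2$, and multiply. $\square$

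### The stacks

Let $\Lambda$ be $\Pi$ or $\Pi/N$. To a manifold $S$, assign the groupoid of smooth maps $S\to X$ and smooth families of arrows of $\Lambda$ between them. This is a prestack. Let $\mathcal W$ be its stackification, and define
$$\mathcal G(A)=\mathcal W\ \text{ for }\Lambda=\Pi,\qquad \mathcal H(A)=\mathcal W\ \text{ for }\Lambda=\Pi/N .$$
The definition involves no choices, so it is natural under isomorphisms of Lie algebroids. We verify the axioms for both stacks at once.

**Slices are étale charts.** Given a smooth $p:S\to X$ and a slice $U$, let $Z$ be the set of pairs $(u,\gamma)$, where $\gamma$ is an arrow from $p(u)$ to a point of $U$. Use the local smooth families $u\mapsto(u,\gamma_u)$ as charts on $Z$. By Lemma 2 they cover $Z$ and overlap in open sets. So $Z\to S$ is a local diffeomorphism.

For $g:T\to S$, uniqueness applied to $p\circ g$ shows that smooth lifts $T\to Z$ of $g$ are the same as smooth families of arrows from $p\circ g$ into $U$. Hence $Z$ represents $S\times_{\mathcal W}U$. Every map $S\to\mathcal W$ locally comes from such a $p$, so $U\to\mathcal W$ is representable and étale.

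**Countably many slices form an atlas.** Write $[U]$ for the set of points of $X$ joined to $U$ by an arrow. We need countably many sets $[U]$ that cover $X$. By Lemma 2, $p^{-1}[U]$ is open for every smooth $p$. So the image of any second countable manifold is covered by countably many of them.

In particular, there is a countable disjoint union $V$ of slices such that $[V]$ contains all units. For $z\in X$, the point $(\lambda'z)(\lambda z)^{-1}$ is a unit when $\lambda=\lambda'$. It therefore lies in $[V]$ whenever $\lambda,\lambda'\in I$ are close enough. Subdividing $I$ and multiplying, we see that $z$ is joined by an arrow to a product of points of $V$. So it suffices to cover the images of the countably many product maps $V\times_M\dots\times_MV\to X$, which we can do.

Thus $\mathcal W$ is an étale differentiable stack.

**The groupoid laws.** Stackification preserves fibre products, so the structure maps extend to $\mathcal W$. The laws are equalities on the prestack, and we take as 2-isomorphisms the extensions of these equalities. They are normalised because $e$ factors through the prestack. Coherence conditions such as the pentagon hold too, since on the prestack they compare identities.

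**The structure maps.** On a slice, $\mathsf s$ is a projection, so it is a submersion. The map $i$ is its own inverse, so $\mathsf t=\mathsf si$ is a submersion too. Since $\mathsf se=\mathsf te=\mathrm{id}$, both are surjective and $e$ is injective. In a slice through $1_x$, the map $e$ is $x'\mapsto(0,x')$, so it is an immersion.

**Uniqueness of the associator.** Two normalised associators differ by a 2-automorphism of the triple product that is trivial on units. A composable triple is given by data $(\alpha_1,\alpha_2,\alpha_3,x)$. Along $(\lambda\alpha_1,\lambda\alpha_2,\lambda\alpha_3,x)$, the automorphism gives a smooth family of loops at the products $z(\lambda)$. Multiplying on the left by $z(\lambda)^{-1}$ gives a smooth family of loops at the fixed point $1_x$. This family is locally constant, by uniqueness in Lemma 2, and trivial at $\lambda=0$. So it is trivial at $\lambda=1$.

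Hence $\mathcal G(A)$ and $\mathcal H(A)$ are Weinstein groupoids.

## 5. The Lie algebroid

### 5.1. Differentiating a Weinstein groupoid

Now let $\mathcal W$ be any Weinstein groupoid. As in [TZ], we lift the multiplication to a chart, but we need only germs. For an étale map $\pi:U\to\mathcal W$ from a manifold, we use the following fact.

> **(L)** Given $f:S\to\mathcal W$ and an isomorphism $\gamma:f(u_0)\cong\pi(z)$, there is a unique germ at $u_0$ of a pair $(\tilde f:S\to U,\ f\cong\pi\tilde f)$ with value $(z,\gamma)$.

Indeed, such a pair is a local section of the local diffeomorphism $S\times_{\mathcal W}U\to S$.

A *unit chart* is such a map $\pi$ together with a lift of $e$ over an open set $O\subset M$. By (L), unit charts exist near every point. The lift is a section of $\mathsf s$ and $\mathsf t$, and we regard $O$ as a submanifold of $U$.

For $x\in O$, the identification $m(e,e)\cong e$ and (L) lift $m$ to a germ $\mu:U\times_MU\to U$ at $(x,x)$. By uniqueness along $O$, one representative of $\mu$ serves for all nearby $x$. Near $x$,
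$$\mu(\mu(g,h),k)=\mu(g,\mu(h,k)),\qquad \mu(\mathsf tg,g)=g=\mu(g,\mathsf sg). \tag{4}$$
To see this, note that the relevant 2-isomorphism makes the two sides of each equation lifts of the same map to $\mathcal W$. By normalisation these lifts have the same value $(z,\gamma)$ at the unit. So they agree by (L).

The classical construction now applies. Put $B=\ker d\mathsf s|_O$, with anchor $d\mathsf t$. For a section $a$ of $B$, define near $x$
$$\vec a(g)=d\mu_{(\mathsf tg,g)}\big(a(\mathsf tg),0\big).$$
This vector field is tangent to the $\mathsf s$-fibres and restricts to $a$ on $O$.

A germ $\xi$ of a vector field tangent to the $\mathsf s$-fibres has this form if and only if $(\xi,0)$ is $\mu$-related to $\xi$. For "only if", differentiate associativity in (4). For "if", evaluate the relation at $(\mathsf tg,g)$. Relatedness is preserved by brackets, so
$$\overrightarrow{[a,b]}=[\vec a,\vec b\,]$$
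defines a Lie bracket on sections of $B$. The Leibniz rule follows from $\overrightarrow{fa}=(f\circ\mathsf t)\,\vec a$.

For two unit charts at $x$, (L) gives a canonical germ of a diffeomorphism between them. By uniqueness, these germs preserve the units and $\mu$, satisfy the cocycle condition, and have representatives that serve for all nearby $x$. Their derivatives glue the bundles $B$, with their brackets and anchors, to a Lie algebroid $\operatorname{Lie}(\mathcal W)$ over $M$. We used all unit charts, so it is canonical. This proves the first half of the Theorem.

### 5.2. The Lie algebroid of $\mathcal G(A)$ and $\mathcal H(A)$

We first note an invariance property of $\theta$.

> **(I)** If two curves in $X$ with constant source are joined by a smooth family of arrows, then $\theta$ has the same pullback to both.

Indeed, represent the family locally by $h(\epsilon,\tau)$, so that $h^*\theta(\partial_\tau)=0$. Then (2) says that $\mathsf th$ and $\theta^k(\partial_\epsilon)$ do not depend on $\tau$.

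Use the slices $U$ through units as unit charts. On each of them, $\theta$ is an isomorphism $\ker d\mathsf s\to\mathsf t^*A$. By (I), the changes of chart preserve it. Restricting to the units therefore identifies $\operatorname{Lie}(\mathcal W)$ with $A$ as a vector bundle. The anchors agree by the first equation of (2).

By construction, $\mu(k,g)$ is joined to the product $kg\in X$ by a smooth family of arrows. Fix $g$, and let $k$ move through $1_{\mathsf tg}$ in its $\mathsf s$-fibre with velocity $a(\mathsf tg)$. By (I) and Lemma 1(b),
$$\theta(\vec a(g))=a(\mathsf tg).$$
So for a local frame $(e_k)$ of $A$, the fields $\vec e_k$ are dual to the forms $\theta^k$ on each $\mathsf s$-fibre. The second equation of (2) gives
$$\theta^k([\vec e_a,\vec e_b])=-d\theta^k(\vec e_a,\vec e_b)=c^k_{ab}\circ\mathsf t .$$
Hence the brackets agree, and $\operatorname{Lie}(\mathcal G(A))\cong A\cong\operatorname{Lie}(\mathcal H(A))$. This completes the proof of the Theorem. $\blacksquare$

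## Appendix. Comparison with the original construction

In [Z1, TZ], $P_0A$ is the Banach manifold of $C^1$ paths $a$ in $A$ whose base path $\gamma$ satisfies $\dot\gamma=\rho(a)$, and for which $a$ and $\dot a$ vanish at both ends. The two stacks there are presented by the monodromy and holonomy groupoids of the $A$-homotopy foliation. The product is concatenation $\odot$.

**Proposition.** *The map $q:X\to P_0A$ given by $q(\alpha,x)(t)=\alpha_t(\phi_t^\alpha x)$ induces equivalences from our $\mathcal G(A)$ and $\mathcal H(A)$ to those of [Z1, TZ]. They preserve source, target and units, and they preserve multiplication up to a 2-isomorphism.*

*Proof.* The variation formula [CF, Proposition 1.3(ii)] says that a path in $X$ is null exactly when its image under $q$ is an $A$-homotopy.

Choose a smooth, fibrewise linear map $\mathcal E$ that extends each vector of $A$ to a compactly supported section. One is obtained from local frames and a partition of unity. Then $j(a)=(\mathcal E\circ a,\gamma(0))$ satisfies $qj=\mathrm{id}$, and both $q$ and $j$ preserve smooth families.

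The fibre $q^{-1}(a)$ is given by $x=\gamma(0)$ and $\alpha_t(\gamma(t))=a(t)$, so it is convex. The segment from $z$ to $jq(z)$ is therefore null. The segments along a null path form a null square. So $jq$ is naturally isomorphic to the identity of $\Pi$, and $q$ induces an equivalence of the monodromy stacks. In both constructions, the holonomy stack is obtained by dividing out the loops that act trivially on an étale chart. So these stacks correspond too.

For the products, extend sections by zero outside $t\in I$ and put
$$R^-(\alpha,x)=(2\alpha_{2t},x),\qquad R^+(\alpha,x)=(2\alpha_{2t-1},x).$$
The definition of $*$ gives $q(R^+z_1\cdot R^-z_2)=qz_1\odot qz_2$. So it suffices to show that each $R=R^\pm$ is naturally isomorphic to the identity.

By a change of variables, $R$ preserves $\mathsf s$, $\mathsf t$ and $\theta$. By Lemma 1(b), the map $k(z)=z^{-1}R(z)$ is then null along every family with constant source. Also $k(1_x)=1_x$. Hence $\lambda\mapsto z\,k(\lambda z)$ is a null path from $z$ to $Rz$, smooth in $z$. As $z$ runs along a null path, these paths form a null square, which proves naturality. $\square$
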